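\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill $\diamond$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\dom}{\rightarrow}
\newcommand{\wdom}{\rightsquigarrow}
\newcommand{\smd}{semicomplete multipartite digraph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Hamiltonian and longest cycles in semicomplete multipartite digraphs: a characterization and a min-max theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is {\bf semicomplete multipartite} if its underlying graph is a complete multipartite graph. Hamiltonicity of such digraphs has been known to be decidable in polynomial time since 1998, but no characterization of the Hamiltonian ones has been found. We give one: a \smd{} is Hamiltonian if and only if it has a cycle factor and no {\bf barrier}, an explicit counting obstruction that involves a single partite set. It follows that such a digraph is Hamiltonian precisely when its subtour elimination linear program is feasible. We then prove a min-max formula for the length $c$ of a longest cycle in a strong \smd{}. The formula shows that $c$ is the optimal value of a linear program of polynomial size, so a longest cycle can be found in deterministic polynomial time. It also yields the sharp inequality $kp\leq (k+1)c-k$, conjectured by Volkmann, where $p$ is the order of a longest path and the digraph is $k$-strong.\\

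\noindent{\bf Keywords:} Semicomplete multipartite digraph; Hamiltonian cycle; Longest cycle; Min-max theorem; Subtour elimination
\end{abstract}

\section{Introduction}

A digraph $D=(V,A)$ is {\bf semicomplete multipartite} if $V$ splits into independent sets, the {\bf partite sets}, so that any two vertices from different partite sets are joined by an arc in at least one direction. A {\bf cycle subdigraph} is a (possibly empty) collection of vertex-disjoint cycles, and a {\bf cycle factor} is a cycle subdigraph covering $V$. We write $c(D)$ for the length of a longest cycle of $D$.

Paths in these digraphs are well understood. Gutin \cite{gutin93} showed that a longest path covers as many vertices as a path and a cycle subdigraph disjoint from it can cover together. For cycles there are similar results in two subclasses. A strong semicomplete bipartite digraph \cite{gutin84,HM89} or extended semicomplete digraph \cite{gutin95} is Hamiltonian as soon as it has a cycle factor, and in both classes $c(D)$ is the maximum order of a cycle subdigraph (see \cite{book}). In the full class, a cycle factor does not force a Hamiltonian cycle at any level of connectivity \cite{BGH96}. This leaves two basic problems.

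\begin{problem}\label{prob:ham}
Characterize the Hamiltonian \smd{}s.
\end{problem}

\begin{problem}\label{prob:long}
Determine the length of a longest cycle in a \smd{}, and find such a cycle in polynomial time.
\end{problem}

Building on \cite{BGH96}, Yeo \cite{yeo97} described the cycle factors with fewest cycles. His description led to polynomial algorithms for finding a Hamiltonian cycle \cite{BGY98} and a cycle through a given set of vertices \cite{yeo99}. These algorithms did not produce a characterization, and Guo, Gutin, Lan, Shao, Yeo and Zhou \cite{guo26} noted in 2026 that none had been obtained. Our starting point is the work of Bang-Jensen, Wang and Yeo \cite{BWY} on generalized cycles, which points to the lack of a simple answer to Problem \ref{prob:ham} and records the complexity of Problem \ref{prob:long} as open. We solve both problems.

A {\bf layering} of $D$ is an ordered partition $L=(M_0,\ldots,M_q)$, $q\geq 0$, of $V$ into non-empty sets such that every arc from $M_j$ to $M_i$ with $j>i$ has $j=i+1$. Such arcs are called {\bf backward}. A cycle that meets both $M_0$ and $M_q$ has at least $q$ backward arcs.

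A {\bf barrier} is a layering with $q\geq 1$ together with a partite set $W$ and (possibly empty) sets $W_0\subseteq W\cap M_0$ and $W_q\subseteq W\cap M_q$ such that the following hold.
\begin{itemize}
\item[(B1)] No backward arc has an end in $W$.
\item[(B2)] $|M_i\setminus W|\leq |M_i\cap W|+1$ for $0<i<q$.
\item[(B3)] At most $|W_0|$ vertices of $M_0$ have an in-neighbour in $W_0\cup M_1$, and at most $|W_q|$ vertices of $M_q$ have an out-neighbour in $W_q\cup M_{q-1}$.
\end{itemize}
A digraph that is not strong has a barrier with $q=1$ and $W_0=W_q=\emptyset$.

\begin{theorem}\label{thm:ham}
A \smd{} is Hamiltonian if and only if it has a cycle factor and no barrier.
\end{theorem}

Call a layering $L$ {\bf cyclic} if both $D[M_0]$ and $D[M_q]$ contain a cycle. Let $\nu(L)$ be the maximum weight of a cycle subdigraph when backward arcs have weight 2 and all other arcs have weight 1. Computing $\nu(L)$ is an assignment problem.

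\begin{theorem}\label{thm:minmax}
For every strong \smd{} $D$,
\[
c(D)=\min\{\nu(L)-q:\ L=(M_0,\ldots,M_q)\mbox{ is a cyclic layering of }D\}.
\]
\end{theorem}

The layering with $q=0$ gives the bound by the largest cycle subdigraph, which is the one attained in the two subclasses above. From Theorem \ref{thm:minmax} we obtain a linear program for $c(D)$ and hence a deterministic polynomial algorithm for Problem \ref{prob:long} (Theorem \ref{thm:alg}). We also use it to compare $c(D)$ with the number $p(D)$ of vertices on a longest path.

\begin{theorem}\label{thm:volk}
Every $k$-strong \smd{} $D$, $k\geq 1$, satisfies $k\,p(D)\leq (k+1)\,c(D)-k$.
\end{theorem}

This inequality was conjectured by Volkmann (see the surveys \cite{volk02,volk07}). Gutin and Yeo \cite{GY01} proved the case $k=1$, and we know of no earlier proof for $k\geq 2$.

The paper is organized as follows. Section 2 fixes notation and states the known results that we use. Section 3 contains some lemmas on merging cycles. Section 4 provides the main tool: if $D$ has a cycle subdigraph larger than its longest cycle, then $D$ can be cut into two parts, one of which is a smaller instance of the same problem while the other is only an assignment problem. Theorem \ref{thm:ham} is proved in Section 5, and Theorems \ref{thm:minmax} and \ref{thm:volk} in Section 6. In Section 7 we return to the generalized cycles of \cite{BWY}.

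\section{Terminology and Preliminaries}

Digraphs have at least two vertices and no loops or parallel arcs, but 2-cycles are allowed. Paths and cycles are directed, and a path may consist of one vertex. We write $u\dom v$, and say that $u$ {\bf dominates} $v$, if $uv$ is an arc. A digraph is {\bf $k$-strong} if it has more than $k$ vertices and no removal of fewer than $k$ vertices destroys strong connectivity. For a vertex $v$ on a cycle $C$, the vertices following $v$ are $v^+,v^{++},\ldots$ and those preceding it are $v^-,v^{--},\ldots$. The subpath of $C$ from $u$ to $v$ is $C[u,v]$. The number of arcs of a subdigraph $G$ is $\ell(G)$, so $\ell(G)=|V(G)|$ when $G$ is a cycle subdigraph. Note that every cycle of a \smd{} meets at least two partite sets.

Let $C$ and $C'$ be disjoint cycles of a \smd{}. Following \cite{guo26}, we say that $C$ {\bf weakly dominates} $C'$, written $C\wdom C'$, if there is a partite set $W$ such that $u^+,v^-\in W$ for every arc $uv$ from $C'$ to $C$. We call $W$ a {\bf witness}. We need the following part of Yeo's structure theorem (see also \cite[Lemmas 7.7 and 7.12]{BWY}).

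\begin{theorem}\cite{yeo97}\label{thm:yeo}
Let $F$ be a cycle factor with the minimum number of cycles in a \smd{}. Then the cycles of $F$ can be labelled $C_1,\ldots,C_t$ so that $C_i\wdom C_j$ whenever $i<j$.
\end{theorem}

In particular, if $C,C'$ are disjoint cycles and $D[V(C)\cup V(C')]$ is not Hamiltonian, then $C\wdom C'$ or $C'\wdom C$. The next result is used only in the last step of the algorithm in Theorem \ref{thm:alg}.

\begin{theorem}\cite{BGY98}\label{thm:bgy}
A Hamiltonian cycle of a Hamiltonian \smd{} can be found in polynomial time.
\end{theorem}

We identify a subdigraph with the incidence vector of its arc set. For $x\in\mathbb{R}^A$ let $\ell(x)$ be the sum of all entries of $x$. For $S\subseteq V$ let $x^-(S)$ be the sum over the arcs entering $S$, and put $x(v)=x^-(\{v\})$. A {\bf fractional cycle subdigraph} is a non-negative circulation $x$ with $x(v)\leq 1$ for all $v$. It is a {\bf fractional cycle factor} if $x(v)=1$ for all $v$. Placing the numbers $1-x(v)$ on the diagonal turns $x$ into a doubly stochastic matrix, so Birkhoff's theorem gives the following.

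\begin{lemma}\label{lem:birk}
Every fractional cycle subdigraph is a convex combination of cycle subdigraphs, and every fractional cycle factor is a convex combination of cycle factors.\qed
\end{lemma}

For a vertex $z$, a {\bf $z$-flower} is a collection of cycles such that no vertex other than $z$ lies on two of them.

\begin{lemma}\label{lem:flower}
Let $z$ be a vertex of a digraph $(V,A)$ and let $f$ be an affine function on $\mathbb{R}^A$. Suppose that the maximum of $f$ over all cycle subdigraphs is attained by a cycle subdigraph $F$ that avoids $z$. Then $f(G)\leq f(F)$ for every $z$-flower $G$.
\end{lemma}

\pf Let $r$ be the number of cycles of $G$ through $z$. We may assume that $r\geq 2$. Then $\frac1r G+\frac{r-1}{r}F$ is a fractional cycle subdigraph. By Lemma \ref{lem:birk} we have $\frac1r f(G)+\frac{r-1}{r}f(F)\leq f(F)$.\qed

\section{Basic observations about weak domination}

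Throughout this section $D$ is a \smd{}. The arguments are of the kind used in \cite{BGH96,yeo97}. We include them because the cycle subdigraphs considered later need not have the minimum number of cycles.

\begin{lemma}\label{lem:basic}
Suppose that $C\wdom C'$ with witness $W$.
\begin{itemize}
\item[(a)] No arc from $C'$ to $C$ has an end in $W$. Hence, if $v\in V(C)$, $u\in V(C')$ and exactly one of them is in $W$, then $v\dom u$.
\item[(b)] No two consecutive vertices of $C$ both have an in-neighbour on $C'$, and no two consecutive vertices of $C'$ both have an out-neighbour on $C$.
\item[(c)] Every vertex of $C'$ has an in-neighbour on $C$.
\end{itemize}
\end{lemma}

\pf If $uv$ is an arc from $C'$ to $C$, then $u^+,v^-\in W$ and so $u,v\notin W$. This gives (a), and then (b) follows by applying (a) to $v^-$ and $u^+$. Suppose that $u\in V(C')$ has no in-neighbour on $C$. Then $u$ dominates every vertex of $C$ outside its own partite set. Let $v$ be such a vertex. As $u\notin W$ and $v^-\in W$, the vertex $u$ also dominates $v^-$, contrary to (b).\qed

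\begin{lemma}\label{lem:pay}
Suppose that $C\wdom C'$, and let $P$ be a path from $C'$ to $C$ with no internal vertex on $C\cup C'$. Then $D[V(C\cup C'\cup P)]$ has a cycle containing $V(C)\cup V(P)$ and all but at most one vertex of $C'$.
\end{lemma}

\pf Let $W$ be a witness and let $P$ go from $u$ to $v$. If $v^-\dom u^+$, then $P$, $C[v,v^-]$ and $C'[u^+,u]$ form a suitable cycle. If $v^-\dom u^{++}$, then so do $P$, $C[v,v^-]$ and $C'[u^{++},u]$.

Otherwise each of $u^+,u^{++}$ either dominates $v^-$ or lies in the partite set of $v^-$. They do not both lie in that set, and by Lemma \ref{lem:basic}(b) they do not both dominate $v^-$. So exactly one of them dominates $v^-$ and the other lies in its partite set. In particular $v^-\notin W$ and $v^{--}\in W$. If $u^+\dom v^-$, then $u^{++}\in W$, which is not the partite set of $v^-$. Hence $u^{++}\dom v^-$, so $u^{+++}\in W$ and $u^+,u^{++}\notin W$. It follows that $\ell(C')\geq 3$, and Lemma \ref{lem:basic}(a) gives $v^{--}\dom u^{++}$ and $v^-\dom u^{+++}$. Now $P$ and the path $C[v,v^{--}]\,u^{++}\,v^-\,C'[u^{+++},u]$ form a cycle that misses only $u^+$.\qed

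\begin{corollary}\label{cor:meet}
If $D$ is strong, then every longest cycle of $D$ meets every cycle of $D$.
\end{corollary}

\pf Let $C,C'$ be disjoint cycles. Either $D[V(C)\cup V(C')]$ is Hamiltonian, or by Theorem \ref{thm:yeo} we may assume that $C\wdom C'$ and apply Lemma \ref{lem:pay} to a shortest path from $C'$ to $C$. In both cases $c(D)\geq \ell(C)+\ell(C')-1$, so neither cycle is longest.\qed

\begin{lemma}\label{lem:common}
Let $C,C_1,C_2$ be disjoint cycles. For $i=1,2$ suppose that $C\wdom C_i$ with witness $U_i$ and that there is an arc $u_iv_i$ from $C_i$ to $C$. If $U_1\neq U_2$, then $D[V(C\cup C_1\cup C_2)]$ is Hamiltonian.
\end{lemma}

\pf Here successors and predecessors refer to $C,C_1,C_2$. Since $v_i^-\in U_i$, we have $v_1\neq v_2$. By Lemma \ref{lem:basic}(a), $v_2^-\dom u_1^+$ and $v_1^-\dom u_2^+$. Hence
\[
K_1=C[v_1,v_2^-]\,C_1[u_1^+,u_1]\,v_1\quad\mbox{and}\quad K_2=C[v_2,v_1^-]\,C_2[u_2^+,u_2]\,v_2
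\]
are disjoint cycles covering $V(C\cup C_1\cup C_2)$. The vertex $v_1^-$ of $K_2$ dominates $v_1$, and by Lemma \ref{lem:basic}(a) it dominates $u_1$. As $u_1,v_1$ are consecutive on $K_1$, Lemma \ref{lem:basic}(b) shows that $K_1\wdom K_2$ is false. By symmetry $K_2\wdom K_1$ is false as well, and the claim follows from Theorem \ref{thm:yeo}.\qed

\section{Splitting a digraph along a partite set}

Let $D$ be a \smd{} with a partite set $W$, and let $(S,T)$ be a partition of $V$. Denote by $X\subseteq S$ the set of heads and by $Y\subseteq T$ the set of tails of the arcs from $T$ to $S$. Suppose that $X\cup Y$ is disjoint from $W$. Then a vertex $s\in S$ dominates a vertex $t\in T$ whenever exactly one of them is in $W$. We define two \smd{}s, in each of which one side of the partition is replaced by a single new vertex of $W$.
\begin{itemize}
\item $D_S$ consists of $D[S]$ and a new vertex $z$, with the arcs $sz$ for $s\in S\setminus W$ and $zv$ for $v\in X$.
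\item $D_T$ consists of $D[T]$ and a new vertex $z'$, with the arcs $z't$ for $t\in T\setminus W$ and $uz'$ for $u\in Y$.
\end{itemize}

\begin{lemma}\label{lem:split}
Let $D$ be a strong \smd{} and let $m>c(D)$ be an integer such that $D$ has a cycle subdigraph with at least $m$ vertices. Then there are a partite set $W$, a partition $(S,T)$ of $V$, a cycle $C$ of $D[S]$ and a non-empty cycle subdigraph $F$ of $D[T]$ such that:
\begin{itemize}
\item[(a)] $\ell(C)+\ell(F)=m$;
\item[(b)] $X\cup Y$ is disjoint from $W$, and $\emptyset\neq X\subsetneq V(C)$;
\item[(c)] $D_S$ is strong and $C$ is a longest cycle of $D_S$;
\item[(d)] $F$ is a cycle subdigraph of maximum order in $D_T$.
\end{itemize}
\end{lemma}

\pf Call a pair $(C,F)$ {\bf admissible} if $C$ is a cycle, $F$ is a cycle subdigraph of $D-V(C)$, $\ell(C)+\ell(F)\geq m$, and for each cycle $C'$ of $F$ some vertex of $C$ has no in-neighbour on $C'$.

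Admissible pairs exist. Indeed, among the cycle subdigraphs with at least $m$ vertices take one with fewest cycles, and apply Theorem \ref{thm:yeo} to the subdigraph induced by its vertices. By Lemma \ref{lem:basic}(b), the first cycle and the union of the others form an admissible pair.

Choose an admissible pair $(C,F)$ with $\ell(C)$ maximum and, subject to this, with $\ell(F)$ maximum. Since $m>c(D)$, $F$ is not empty. The choice of $C$ implies the following.
\begin{itemize}
\item[($*$)] If $C^*$ is a cycle with $V(C)\subsetneq V(C^*)$ and $F^*$ consists of cycles of $F$ disjoint from $C^*$, then $\ell(C^*)+\ell(F^*)<m$.
\end{itemize}
Let $C'$ be a cycle of $F$. By ($*$), $D[V(C)\cup V(C')]$ is not Hamiltonian. Admissibility and Lemma \ref{lem:basic}(c) exclude $C'\wdom C$, so $C\wdom C'$.

As $D$ is strong, it has a path from $F$ to $C$ with no internal vertex on $C\cup F$. Let $P$ be any such path, say with $r$ internal vertices and starting on the cycle $C'$ of $F$. Lemma \ref{lem:pay} gives a cycle $C^*$, disjoint from $F-C'$, with $V(C)\subsetneq V(C^*)$ and
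\[
\ell(C^*)+\ell(F-C')\geq \ell(C)+\ell(F)+r-1.
\]
By ($*$) we conclude that (a) holds and that $r=0$. So every such path is a single arc. By Lemma \ref{lem:common} and ($*$), all cycles of $F$ that send an arc to $C$ have the same witness $W$.

Let $S$ be the set of vertices from which $C$ can be reached in $D-V(F)$, and let $T=V\setminus S$. Then $V(C)\subseteq S$ and $V(F)\subseteq T$. Consider an arc $uv$ from $T$ to $S$. We have $u\in V(F)$, since otherwise $u$ would be in $S$. We also have $v\in V(C)$, since otherwise $uv$ would extend to a path $P$ as above with $r\geq 1$. Therefore
\begin{equation}\label{eq:back}
u\in V(F),\quad v\in V(C)\quad\mbox{and}\quad u^+,v^-\in W\quad\mbox{for every arc $uv$ from $T$ to $S$.}
\end{equation}
This proves (b). In particular $|X|<\ell(C)$. A vertex of $S\setminus X$ has no in-neighbour in $T$, so we obtain:
\begin{itemize}
\item[($**$)] If a cycle $C^*$ has at least $\ell(C)$ vertices in $S$, and $F^*$ is a cycle subdigraph of $D[T]-V(C^*)$ with $\ell(C^*)+\ell(F^*)\geq m$, then $(C^*,F^*)$ is admissible.
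\end{itemize}

We now prove (c). Every vertex of $S$ reaches $C$ in $D[S]$, and some vertex of $C$ dominates $z$. As $D$ is strong, every vertex of $S$ is reached from $X$ in $D[S]$. Thus $D_S$ is strong. Suppose that $D_S$ has a cycle $K$ longer than $C$. If $K$ avoids $z$, then $(K,F)$ is admissible by ($**$), a contradiction. So $K-z$ is a path with at least $\ell(C)$ vertices from some $v\in X$ to some $s\in S\setminus W$. Pick $u\in Y$ with $u\dom v$, and let $C'$ be the cycle of $F$ containing $u$. By (\ref{eq:back}), $u^+\in W$ and hence $s\dom u^+$. So $K-z$ and $C'[u^+,u]$ join up to a cycle $C^*$ longer than $C$. The pair $(C^*,F-C')$ is admissible by ($**$), again a contradiction.

To prove (d), suppose that $D_T$ has a cycle subdigraph $G$ with $\ell(G)>\ell(F)$. If $G$ avoids $z'$, then $(C,G)$ is admissible by ($**$), contrary to the choice of $F$. Otherwise let $K$ be the cycle of $G$ through $z'$. Then $K-z'$ is a path from some $t\in T\setminus W$ to some $u\in Y$. Pick $v\in X$ with $u\dom v$. By (\ref{eq:back}), $v^-\in W$ and hence $v^-\dom t$. So $C[v,v^-]$ and $K-z'$ join up to a cycle $C^*$ longer than $C$, and
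\[
\ell(C^*)+\ell(G-K)=\ell(C)+\ell(G)-1\geq m.
\]
By ($**$) the pair $(C^*,G-K)$ is admissible, a final contradiction.\qed

Note that $D_S$ has fewer vertices than $D$, because $T$ contains a cycle.

\section{Hamiltonian cycles}

We begin with an example. For $q\geq 1$ let $E_q$ have the layers $M_0=\{v,a\}$, $M_i=\{w_i\}$ for $0<i<q$, and $M_q=\{u,a'\}$. Its partite sets are $W=\{a,a'\}$ and singletons. Both $M_0$ and $M_q$ induce 2-cycles, the backward arcs are those of the path $uw_{q-1}\cdots w_1v$, and all other arcs between layers go from the lower index to the higher. Then $E_q$ is strong and has the cycle factor formed by $vaw_{q-1}\cdots w_1v$ and $ua'u$. Its layering is a barrier with $W_0=\{a\}$ and $W_q=\{a'\}$.

The following count explains why barriers are obstructions.

\begin{lemma}\label{lem:count}
Suppose that $(M_0,\ldots,M_q)$, $W$, $W_0$, $W_q$ form a barrier. A cycle subdigraph $G$ that covers $W_0$, $W_q$ and $W\setminus(M_0\cup M_q)$ has at most $q-1$ backward arcs.
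\end{lemma}

\pf Let $\beta$ arcs of $G$ enter $M_0$, so that $\beta$ arcs of $G$ leave $M_0$. Let $\gamma$ of the latter start in $W_0$. Then $G$ has $|W_0|-\gamma+\beta$ arcs from $W_0\cup M_1$ to $M_0$, and their heads are distinct. By (B3) we get $\gamma\geq\beta$. So all arcs of $G$ leaving $M_0$ start in $W$, while by (B1) all arcs entering $M_0$ end outside $W$. Symmetrically, all arcs of $G$ entering $M_q$ end in $W$ and all arcs leaving $M_q$ start outside $W$.

Consider the arcs of $G$ that lie neither inside $M_0$ nor inside $M_q$. Give each end of such an arc the charge $-1$ if it is in $W$ and $+1$ otherwise. The ends in $M_0$ have total charge 0, and so do those in $M_q$. By (B2), the ends in each other layer have total charge at most 2. On the other hand, every arc has non-negative charge since $W$ is independent, and every backward arc has charge 2. The claim follows.\qed

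\noindent{\bf Proof of Theorem \ref{thm:ham}:}
A Hamiltonian cycle is a cycle factor, and it has at least $q$ backward arcs in any layering. So by Lemma \ref{lem:count} a Hamiltonian digraph has no barrier.

Conversely, let $D$ have a cycle factor but no Hamiltonian cycle. We find a barrier by induction on $|V|$. We may assume that $D$ is strong. Apply Lemma \ref{lem:split} with $m=|V|$. Then $V(C)=S$ and $V(F)=T$.

By Lemma \ref{lem:split}(d), $D_T$ has no cycle factor. By Hall's theorem there is a set $R\subseteq V(D_T)$ such that the set $N$ of vertices of $D_T$ with an out-neighbour in $R$ has $|N|<|R|$. The set $N$ contains the predecessors on $F$ of the vertices of $R\setminus\{z'\}$. Hence $z'\in R$, and $N$ consists of exactly these predecessors. In particular $z'\notin N$, so $W_T=R\setminus\{z'\}$ is a subset of $W\cap T$. Since $z'\in R$ we have $Y\subseteq N$, and therefore
\begin{equation}\label{eq:right}
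\mbox{at most $|W_T|$ vertices of $T$ have an out-neighbour in $W_T\cup S$.}
\end{equation}
If $D_S$ has no cycle factor either, the symmetric argument gives a set $W_S\subseteq W\cap S$ such that at most $|W_S|$ vertices of $S$ have an in-neighbour in $W_S\cup T$. Then $(S,T)$, $W$, $W_S$, $W_T$ form a barrier.

So assume that $D_S$ has a cycle factor. It is not Hamiltonian by Lemma \ref{lem:split}(c). By induction it has a barrier $(M_0,\ldots,M_r)$, $U$, $U_0$, $U_r$. As $D_S$ is strong, some backward arc leaves $M_r$. By (B1) and (B3), $M_r$ therefore contains both a vertex outside $U$ and a vertex of $U$.

Recall that $z$ is dominated by every vertex of $D_S$ outside its own partite set. Hence, whether or not $z\in U$, some arc with an end in $U$ goes from $M_r$ to $z$. By (B1) this arc is not backward, so $z\in M_r$. The cycle $C$ covers every vertex of $D_S$ except $z$. Thus it meets $M_0$ and $M_r$ and has at least $r$ backward arcs. By Lemma \ref{lem:count} this forces $z\in U_r$. In particular $U=(W\cap S)\cup\{z\}$.

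Put $M=M_r\setminus\{z\}$. By (B1) no backward arc starts at $z$, so $X\subseteq M$. Every vertex of $M\setminus W$ dominates $z\in U_r$, so (B3) gives
\[
|M\setminus W|\leq |U_r|\leq |M\cap W|+1.
\]
Together with Lemma \ref{lem:split}(b) and (\ref{eq:right}), this shows that the layering $(M_0,\ldots,M_{r-1},M,T)$ with $W$, $U_0$, $W_T$ is a barrier of $D$.\qed

The characterization has two further forms which do not mention partite sets. The last condition below is the subtour elimination relaxation of Dantzig, Fulkerson and Johnson \cite{DFJ}.

\begin{corollary}\label{cor:equiv}
For a \smd{} $D$ the following are equivalent.
\begin{itemize}
\item[(i)] $D$ is Hamiltonian.
\item[(ii)] For any two vertices, some cycle factor of $D$ has both on the same cycle.
\item[(iii)] $D$ has a fractional cycle factor $x$ with $x^-(S)\geq 1$ whenever $\emptyset\neq S\subsetneq V$.
\end{itemize}
\end{corollary}

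\pf Clearly (i) implies (ii) and (iii), and each of these gives a cycle factor. Suppose that (i) fails although $D$ has a cycle factor. Then $D$ has a barrier, and every cycle factor has at most $q-1$ backward arcs. So (ii) fails for a vertex of $M_0$ and a vertex of $M_q$. Moreover, by Lemma \ref{lem:birk}, every fractional cycle factor $x$ satisfies $\sum_{i=1}^q x^-(M_0\cup\cdots\cup M_{i-1})\leq q-1$. So (iii) fails too.\qed

Sufficient conditions can now be read off from the barrier. For instance, if $D$ is $k$-strong, then the vertices counted in (B3) form separators, so $|W_0|,|W_q|\geq k$. This recovers Yeo's result \cite{yeo97} that a $k$-strong \smd{} with a cycle factor is Hamiltonian if all its partite sets have fewer than $2k$ vertices.

\section{Longest cycles}

\subsection{The min-max formula}

For a layering $L$, let $Z_L$ be the set of ends of backward arcs and let $b_L(x)$ be the sum of $x$ over the backward arcs. Define the affine function
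\[
\varphi_L(x)=\ell(x)+b_L(x)+\sum_{v\in Z_L}(1-x(v)).
\]
For a cycle subdigraph $G$ the last sum equals $|Z_L\setminus V(G)|$. We prove the following stronger form of Theorem \ref{thm:minmax}. The extra term is needed both for the induction and for Theorem \ref{thm:volk}.

\begin{theorem}\label{thm:strong}
Every strong \smd{} $D$ has a cyclic layering $L=(M_0,\ldots,M_q)$ such that $M_0\not\subseteq Z_L$ and $\varphi_L(G)\leq c(D)+q$ for every cycle subdigraph $G$.
\end{theorem}

\pf We use induction on $|V|$. If no cycle subdigraph has more than $c(D)$ vertices, take $q=0$. Otherwise apply Lemma \ref{lem:split} with $m=c(D)+1$. Let $L'=(M_0,\ldots,M_r)$ be the cyclic layering of $D_S$ given by induction, and abbreviate $Z_{L'},b_{L'},\varphi_{L'}$ to $Z',b',\varphi'$. On cycle subdigraphs of $D_S$ we have $\varphi'\leq \ell(C)+r$.

The cycle $C$ is a longest cycle of $D_S$. By Corollary \ref{cor:meet} it meets $M_0$ and $M_r$, so $b'(C)\geq r$. Consequently
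\begin{equation}\label{eq:tight}
\varphi'(C)=\ell(C)+r\quad\mbox{and}\quad Z'\subseteq V(C).
\end{equation}
In particular $z\notin Z'$. If $z\notin M_r$, then a cycle in $M_r$ has a vertex outside $W$, and this vertex sends a backward arc to $z$, which is impossible. Hence $z\in M_r$. No backward arc starts at $z$, so $X\subseteq M_r$. It follows that
\[
L=(M_0,\ldots,M_{r-1},M_r\setminus\{z\},T)
\]
is a layering of $D$ with $q=r+1$. Its backward arcs are those of $L'$ and those from $T$ to $S$, so $Z_L=Z'\cup X\cup Y$. The last layer contains $F$. The first layer contains a cycle and a vertex outside $Z_L$: for $r\geq 1$ this holds by induction, and for $r=0$ it holds because the first layer is $S$ and $X\subsetneq V(C)$.

Now let $G$ be a cycle subdigraph of $D$. Suppose that it has $\beta$ arcs from $T$ to $S$, and hence $\beta$ arcs from $S$ to $T$. Write $G[S]$ and $G[T]$ for the parts of $G$ inside $S$ and $T$. Then $G[S]$ consists of cycles and $\beta$ paths starting in $X$, and $G[T]$ consists of cycles and $\beta$ paths ending in $Y$. Let $\beta_S$ be the number of paths of $G[S]$ that end outside $W$, and let $\beta_T$ be the number of paths of $G[T]$ that start outside $W$. Every arc from $S$ to $T$ has an end outside $W$, so
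\begin{equation}\label{eq:beta}
\beta_S+\beta_T\geq\beta.
\end{equation}

We turn $G[S]$ into a $z$-flower $G_S$ of $D_S$ in three steps.
\begin{itemize}
\item[1.] Delete the last vertex of each path that ends in $W$. Such a path has at least two vertices, since $X\cap W=\emptyset$.
\item[2.] Add each vertex of $X\setminus V(G)$ as a path with one vertex.
\item[3.] Every path now goes from $X$ to $S\setminus W$. Close each of them to a cycle through $z$.
\end{itemize}
Counting arcs gives
\[
\ell(G_S)=|V(G)\cap S|+\beta_S+2|X\setminus V(G)|.
\]
Each deletion in step 1 removes one arc. If this arc is backward, then the deleted vertex is in $Z'$ and is no longer covered. Step 2 covers at most $|X\setminus V(G)|$ further vertices of $Z'$. Hence
\[
b'(G_S)+|Z'\setminus V(G_S)|\geq b'(G[S])+|Z'\setminus V(G)|-|X\setminus V(G)|.
\]
As $z\notin Z'$, we have $\varphi'(G_S)=\ell(G_S)+b'(G_S)+|Z'\setminus V(G_S)|$. By (\ref{eq:tight}), $\varphi'$ is maximized over cycle subdigraphs by $C$, which avoids $z$. So Lemma \ref{lem:flower} yields
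\begin{equation}\label{eq:S}
|V(G)\cap S|+\beta_S+b'(G[S])+|Z'\setminus V(G)|+|X\setminus V(G)|\leq \ell(C)+r.
\end{equation}

Symmetrically, we turn $G[T]$ into a $z'$-flower of $D_T$. We delete the first vertex of each path that starts in $W$, add the vertices of $Y\setminus V(G)$ as paths, and close all paths through $z'$. By Lemma \ref{lem:split}(d) and Lemma \ref{lem:flower}, this flower has at most $\ell(F)$ arcs. That is,
\begin{equation}\label{eq:T}
|V(G)\cap T|+\beta_T+2|Y\setminus V(G)|\leq \ell(F).
\end{equation}
Finally, $b_L(G)=b'(G[S])+\beta$. Adding (\ref{eq:S}) and (\ref{eq:T}) and using (\ref{eq:beta}), we get
\[
\varphi_L(G)\leq \ell(C)+\ell(F)+r=c(D)+1+r=c(D)+q.
\]
This completes the induction.\qed

\noindent{\bf Proof of Theorem \ref{thm:minmax}:}
Let $L=(M_0,\ldots,M_q)$ be a cyclic layering. By Corollary \ref{cor:meet}, a longest cycle meets $M_0$ and $M_q$, so it has at least $q$ backward arcs. Hence $\nu(L)\geq c(D)+q$. For the layering of Theorem \ref{thm:strong} the reverse inequality holds.\qed

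By duality for the assignment problem, $\nu(L)$ is the minimum of $\sum_{v}(g(v)+h(v))$ over all $g,h:V\to\mathbb{Z}$ such that $g(v)+h(v)\geq 0$ for every vertex $v$, $g(u)+h(v)\geq 1$ for every arc $uv$, and $g(u)+h(v)\geq 2$ for every backward arc $uv$. So the fact that a cycle is longest always has a certificate consisting of a layering and two integers per vertex.

\subsection{A deterministic polynomial algorithm}

\begin{theorem}\label{thm:alg}
If $D$ is a strong \smd{}, then $c(D)$ is the maximum of $\ell(x)$ over all fractional cycle subdigraphs $x$ such that
\begin{equation}\label{eq:cut}
x^-(S)\geq 1\quad\mbox{whenever both $D[S]$ and $D-S$ contain a cycle.}
\end{equation}
A longest cycle of any \smd{} that has a cycle can be found in deterministic polynomial time.
\end{theorem}

\pf A longest cycle satisfies (\ref{eq:cut}) by Corollary \ref{cor:meet}. Conversely, let $x$ be a fractional cycle subdigraph satisfying (\ref{eq:cut}), and let $L=(M_0,\ldots,M_q)$ attain the minimum in Theorem \ref{thm:minmax}. Applying (\ref{eq:cut}) to the sets $M_0\cup\cdots\cup M_{i-1}$, $1\leq i\leq q$, gives $b_L(x)\geq q$. By Lemma \ref{lem:birk} we have $\ell(x)+b_L(x)\leq\nu(L)=c(D)+q$. Hence $\ell(x)\leq c(D)$.

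A shortest cycle $v_1v_2\cdots v_tv_1$ of a \smd{} has $t\leq 4$. Otherwise, as it has no chord, the adjacent vertices $v_3$ and $v_4$ would both lie in the partite set of $v_1$. So, by the max-flow min-cut theorem, (\ref{eq:cut}) is equivalent to the following condition: for every ordered pair $K,K'$ of disjoint cycles of length at most 4, the capacities $x$ admit a flow of value 1 from $V(K')$ to $V(K)$. With variables for these flows we have a linear program of polynomial size, and it can be solved in polynomial time \cite{khach}. By treating the strong components separately, we can therefore compute the length of a longest cycle in any \smd{}.

To find the cycle, examine the vertices one at a time and delete a vertex whenever this does not decrease the length of a longest cycle. In the digraph that remains, every vertex lies on every longest cycle. This digraph is therefore Hamiltonian, and Theorem \ref{thm:bgy} finds the required cycle.\qed

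\subsection{Longest paths versus longest cycles}

\noindent{\bf Proof of Theorem \ref{thm:volk}:}
Write $p=p(D)$ and $c=c(D)$, and let $P$ be a longest path, from $s$ to $t$ say. If $t\dom s$, then $c=p$. Also $c>k$, since all out-degrees are at least $k$, and the inequality follows. So assume that $ts$ is not an arc. By Menger's theorem there are internally disjoint paths $Q_1,\ldots,Q_k$ from $t$ to $s$. Let $I$ be the set of their internal vertices. Then $|I|\geq k$.

Let $L=(M_0,\ldots,M_q)$ be as in Theorem \ref{thm:strong} and put $Z=Z_L$. We claim that
\begin{equation}\label{eq:IZ}
|I\cup Z|\geq k+q.
\end{equation}
This is clear for $q=0$. For $q\geq 1$, the set $Z\cap M_0$ separates $M_1$ from the non-empty set $M_0\setminus Z$, so it has at least $k$ vertices. Each of $M_1,\ldots,M_q$ contains the tail of a backward arc, because $D$ is strong. This proves (\ref{eq:IZ}).

The path $P$ meets every cycle of $D$. To see this, add a new vertex forming a 2-cycle with every vertex of $D$. Then $P$ and the new vertex form a longest cycle, and Corollary \ref{cor:meet} applies. Thus each closed walk $P+Q_j$ meets $M_0$ and $M_q$ and uses backward arcs at least $q$ times. Consider the circulation
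\[
x=\frac{1}{k+1}\sum_{j=1}^k (P+Q_j).
\]
We have $x(v)\leq 1$ for $v\in I$ and $x(v)\leq k/(k+1)$ for $v\notin I$. So $x$ is a fractional cycle subdigraph, and
\[
\ell(x)=\frac{kp+|I|}{k+1},\qquad b_L(x)\geq\frac{kq}{k+1},\qquad \sum_{v\in Z}(1-x(v))\geq\frac{|Z\setminus I|}{k+1}.
\]
By Theorem \ref{thm:strong} and Lemma \ref{lem:birk} we have $\varphi_L(x)\leq c+q$. Hence
\[
(k+1)c\geq kp+|I\cup Z|-q\geq kp+k,
\]
where the last step is (\ref{eq:IZ}).\qed

The bound is attained for every $k$ by a familiar example (see \cite[Figure 6]{BWY}). Take $r\geq 3$ partite sets with $|V_1|=\cdots=|V_{r-1}|=k+1$ and $|V_r|=k$. Direct all arcs from the lower index to the higher, except that the arcs between $V_1$ and $V_r$ go from $V_r$ to $V_1$. This digraph is $k$-strong, and it has $c=kr$ and $p=(k+1)r-1$.

\section{Back to generalized cycles}

A spanning {\bf generalized cycle} \cite{BWY} is a cyclic ordering of $V$ in which each step is either an arc or a jump between two vertices of the same partite set. The aim in \cite[Problem 1.2]{BWY} is to minimize the number of jumps. Theorem \ref{thm:ham} says exactly when no jump is needed, but we do not obtain the minimum in general.

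The linear programming description does not carry over unchanged. In the digraph $E_1$ of Section 5 one jump is needed. Yet the average of the factor $\{vav,\,ua'u\}$ and the generalized cycle $a'auva'$ satisfies all subtour elimination constraints and contains only half a jump.

\begin{problem}
Is there a min-max formula for the minimum number of jumps in a spanning generalized cycle of a \smd{}?
\end{problem}

\end{document}
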